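\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Unbounded multiplicity of saturable discrete vector solitons in one-dimensional photonic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The strongly saturated regime of two coherently coupled polarizations in a waveguide array is treated rigorously. It is proved that on-site and inter-site vector solitons exist at every propagation constant slightly below the saturated band edge, and asymptotic laws are derived for their width, their power and their two-hump magnetic component. In an explicit parameter range, which contains the values used for lithium niobate, the number of solitons that share one propagation constant diverges at the band edge, and the number of their different widths is found up to a constant factor. An unbounded number of them are linearly unstable although they satisfy the Vakhitov-Kolokolov criterion.
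\end{abstract}

\maketitle

Self-trapped waves appear wherever a nonlinear response can hold back linear spreading, and arrays of optical waveguides are among the systems in which they are best controlled \cite{rev}. In a Kerr array, a discrete soliton contracts onto one channel as its power grows. Photorefractive arrays behave differently, because their index change saturates. There the soliton first narrows and then widens again, channel by channel, in a cascade \cite{cascade}. Along the way the on-site and inter-site modes repeatedly exchange their stability \cite{exchange}.

For the scalar saturable lattice, solitons have been constructed by variational methods \cite{PR} and, at one propagation constant, in closed form \cite{exact}. Cone methods have been proposed for cooperative lattices \cite{cone}. The first stability exchanges have been computed \cite{exchange}, and an infinite sequence of related transparent points has been predicted near the continuum limit \cite{Alf}. Saturable discrete vector solitons (DVS) were studied numerically in Ref.~\cite{Fit}. Vicencio, Smirnov, R\"uter, Kip and Stepi\'c \cite{src} then introduced a model for coherent transverse electric (TE) and transverse magnetic (TM) fields, and observed DVS in lithium niobate. Their computations showed a single TE hump, two TM humps that move apart, and stability in agreement with the Vakhitov-Kolokolov (VK) criterion. To our knowledge nothing has been proved about these DVS, which lie in a finite gap and have a nonlinearity that is not a gradient. In bistable lattices, wide states are known to multiply through the pinning of two fronts around a flat plateau \cite{CQ,snake}, and the VK criterion is known to fail there and in other periodic media \cite{CQ,Sivan}. We borrow the idea of organizing wide states by their fronts, although here there is no plateau and the fronts are unbounded. Our aim is to describe all late stages of the cascade, and to show that they differ qualitatively from the picture suggested by the first few.

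The model of Ref.~\cite{src} is
\begin{align}
i\partial_\xi u_n+(C_0-\Delta k+V_0T)u_n&=\beta g_n(u_n+s_2Bv_n),\nonumber\\
i\partial_\xi v_n+s_1^{-1}(C_0+V_0T)v_n&=\beta g_n(s_1Bu_n+s_3Av_n),
\label{model}
\end{align}
where $u_n$ and $v_n$ are the TE and TM envelopes, $Tu_n=u_{n+1}+u_{n-1}$, and $g_n=1/(1+|u_n|^2+s_1|v_n|^2)$. We take $V_0,\beta>0$, $A,B,s_3\ge0$ and $s_1\ge1$. We also take $s_2=s_1^2$, the relation under which the power $P=\sum_n(|u_n|^2+s_1|v_n|^2)$ is conserved. The upper edge of the saturated TE band is $\lambda_+=C_0-\Delta k+2V_0$. Put $w=\sqrt{s_1}\,v$, $\gamma=\beta/V_0$, $\sigma=1/s_1$, $a=s_3A$, $b=s_1^{3/2}B$ and $d=(C_0/s_1-\lambda_+)/V_0$. Real stationary profiles with propagation constant $\lambda=\lambda_+-V_0\epsilon$ then obey
\begin{align}
\nabla^2u+\epsilon u&=f\equiv\gamma g\,(u+bw),\nonumber\\
(\sigma T+d+\epsilon)w&=h\equiv\gamma g\,(bu+aw).
\label{st}
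\end{align}
Here $\nabla^2=T-2$, $g=1/(1+\rho^2)$ and $\rho^2=u^2+w^2$. We shall assume either that the TM band is detuned,
\begin{equation}
m\equiv d-2-\gamma a>0,
\label{H1}
\end{equation}
or the stronger conditions
\begin{equation}
\gamma\ge10,\quad d\ge0.75\gamma,\quad a\le0.4,\quad b\le1.1 .
\label{H2}
\end{equation}
The parameters of Ref.~\cite{src} are $C_0=\Delta k=\beta=10$, $V_0=1$, $A\approx0.33$, $B\approx1$ and $s_1\approx1.04$. They give $\gamma=10$, $d\approx7.6$, $a\approx0.37$ and $b\approx1.06$, and so satisfy (\ref{H2}). The scalar lattice with $\gamma\ge10$ is included as $b=0$.

The \emph{core} of a solution is the set where $|u_n|\ge K$, with a large constant $K$ fixed below. We call a localized solution a \emph{fundamental} DVS if it is symmetric about a site or a bond, and if its core is a nonempty interval on which $u$ is positive and does not decrease toward the center. Let $D$ be the number of core sites, $R=\max u_n$, and $L=\ln[(\gamma/4\epsilon)\ln(1/\epsilon)]$. Constants, including those implied by $O$ and $\asymp$, depend only on $\gamma,\sigma,a,b,d$. The symbol $o(1)$ refers to $\epsilon\to0$, uniformly over the solutions considered. We prove three statements.

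(I) \emph{Assume (\ref{H1}). There is no nonzero localized solution for $-m\le\epsilon\le0$. For every sufficiently small $\epsilon>0$ there are both on-site and inter-site fundamental DVS, and all of them satisfy}
\begin{gather}
D=\frac{\pi}{\sqrt\epsilon}\Big[1+\frac1L+O(L^{-2})\Big],\nonumber\\
R^2=\frac{\gamma[L+O(1)]}{\epsilon},\qquad
P=\frac{\pi\gamma[L+O(1)]}{2\epsilon^{3/2}} .
\label{laws}
\end{gather}
\emph{At distance $j$ from the nearer end of the core, $|w_n|\le C/(1+j)$, so the TM power stays bounded. If $b>0$, the TM field has two humps of height $\asymp1$ that are $D+O(1)$ sites apart. Between them $u_nw_n\to\gamma b/(d+2\sigma)$ as $j\to\infty$.}

(II) \emph{Assume (\ref{H2}). For every sufficiently small $\epsilon>0$, the on-site fundamental DVS have $\asymp\epsilon^{-1/2}L^{-2}$ different widths. The same holds for the inter-site ones.}

(III) \emph{Assume (\ref{H2}). For every sufficiently small $\epsilon>0$, at least a constant times $\epsilon^{-1/2}L^{-2}$ fundamental DVS of each type lie on smooth branches with}
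\begin{equation}
\frac{dP}{d\lambda}=[1+o(1)]\,\frac{P^2}{\beta D}>0
\label{slope}
\end{equation}
\emph{and are linearly unstable. Their growth rate is bounded below independently of $\epsilon$.}

To prove these statements we first control the tails, using only (\ref{H1}). Both $f$ and $h$ are bounded. For $\epsilon\ge0$, inverting the TM operator by its Neumann series gives
\begin{gather}
|w_n|\le w_*\equiv\frac{\gamma\sqrt{a^2+b^2}}{2(d-2)},\nonumber\\
|w_n|\le C\sum_j\frac{(2/d)^{|n-j|}}{1+|u_j|}.
\label{wb}
\end{gather}
If we multiply the equations (\ref{st}) by $u$ and $-w$ and add them, the terms containing $b$ cancel:
\begin{multline}
uTu-\sigma wTw\\
=(2-\epsilon+\gamma g)u^2+(d+\epsilon-\gamma ag)w^2 .
\label{id}
\end{multline}
The left side is at most $\rho T\rho$. For $-m\le\epsilon\le0$ the sequence $\rho$ is therefore convex, and a localized solution must vanish.

For small $\epsilon>0$, the identity gives $\nabla^2\rho_n\ge\kappa_0g_n\rho_n$ wherever $|u_n|\le K$, with $\kappa_0=\min(\gamma/2,m)$. Suppose that $|u_n|\le K$ for all $n<0$. Then $\rho$ is convex and nondecreasing up to $n=0$, and it decays exponentially at a uniform rate as $n\to-\infty$. The step with which $\rho$ passes the value 2, and every later step, is at least $2\kappa\equiv\min(1,2\kappa_0/5)$. Indeed, that step starts either below 1 or in $[1,2]$, where $g\rho\ge2/5$. We fix $K\ge3$ so large that $w_*^2\le\kappa K$, $\sup|f|\le K/2$, and $\gamma/2\le uf\le2\gamma$ for $u\ge K$. Since $\rho-|u|\le w_*^2/\rho$, we obtain
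\begin{equation}
|u_n|\ge|u_{n-1}|+\kappa\quad\text{if } n\le0,\ \rho_n\ge K .
\label{step}
\end{equation}

Existence will follow from a degree argument. We replace $f$ by $f-\tau$, with $\tau\ge0$, at the central site or at the two central sites. Let $\mathcal A$ be the set of symmetric localized solutions of this forced problem whose core is either empty or of the fundamental type. Given a nonempty core, we label its first site by $0$ and denote the center by $c$. Then $u_0\le4K$, and $u_{n+1}\le4u_n$ in the left half of the core. Put $p_n=u_{n+1}-u_n$ and $e_n=p_n^2+\epsilon u_nu_{n+1}$. At unforced sites,
\begin{equation}
e_n-e_{n-1}=f_n(p_n+p_{n-1}).
\label{en}
\end{equation}
By (\ref{step}), $e_{-1}\ge\kappa^2/2$ for small $\epsilon$. Summation for $0\le n\le c-1$ thus yields
\begin{equation}
\frac{\kappa^2}{2}+\frac\gamma2\ln\frac{u_{n+1}}{u_0}\le e_n\le C\ln u_{n+1}.
\label{eb}
\end{equation}
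If $\epsilon u_n^2\le4\gamma$, the lower bound gives $p_n\ge\kappa/2$. For $\epsilon u_n^2\le\kappa^2/16$ this is immediate, and otherwise the logarithmic term exceeds $16\gamma$ when $\epsilon$ is small. If $\epsilon u_n^2>4\gamma$, then $\nabla^2u\le-\epsilon u/2$ from $n$ up to the center. In that case $p_n=0$ would imply $p_{n+1}<0$, contrary to monotonicity or symmetry. Hence $u$ increases strictly in the left half of the core. For $\epsilon$ bounded away from zero, the upper bound in (\ref{eb}) bounds $R$. The two alternatives then bound $c$, and the central equation bounds $\tau$.

Strict monotonicity shows that $\mathcal A$ is open in the set of solutions. It is also closed. In a limit, the core can only gain sites where $|u|=K$, and by (\ref{step}) these are adjacent to the old core, or central if that core was empty. A value $-K$ next to the core would give $\nabla^2u\ge2K$, which is impossible. A value $-K$ at the center of an empty core would make the forcing add a nonnegative term to (\ref{id}), so that $\rho$ would be convex everywhere.

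We work with symmetric sequences of finite norm $\sup_ne^{\alpha|n-c|}\rho_n$, with a fixed center and a small $\alpha>0$. The linearization of (\ref{st}) at zero is invertible on this space, because its symbol has the determinant
\[
(2\cos k-2+\epsilon-\gamma)(2\sigma\cos k+d+\epsilon-\gamma a)-\gamma^2b^2<0 .
\]
The remaining terms are cubic and therefore compact, so the Leray-Schauder degree applies. At fixed $\epsilon$ the set $\mathcal A$ is compact and isolated, and it is empty for large $\tau$. Its degree at $\tau=0$ is thus zero. By convexity, its only member with $\tau=0$ and an empty core is the zero solution, which has index $1$. The fundamental DVS of either type therefore have total degree $-1$. A compact isolated set of solutions with nonzero degree contains a connected subset joining the ends of the parameter interval \cite{LS}. Hence there is an $\epsilon_0>0$ such that, for every $\epsilon_1\in(0,\epsilon_0)$, a compact connected set of fundamental DVS of the chosen type projects onto $[\epsilon_1,\epsilon_0]$.

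We now set $\tau=0$ and derive the laws (\ref{laws}). Let $N=\lfloor c\rfloor$. In the core, $f=\gamma/u+O(u^{-2})$, and $|p_n|\le C\sqrt{\ln u_n}$ by (\ref{eb}). By (\ref{en}), the increments of $e_n-\gamma\ln(u_nu_{n+1})$ are $O[(p_n+p_{n-1})u_n^{-2}\sqrt{\ln u_n}]$. Comparison with an integral gives
\begin{equation}
e_n=\gamma\ln(u_nu_{n+1})+E+O\big(u_n^{-1}\sqrt{\ln u_n}\big),
\label{E}
\end{equation}
where $E=e_N-\gamma\ln(u_Nu_{N+1})$ is bounded. At the center $\nabla^2u\le0$, so $R^2\ge\gamma/2\epsilon$ and $p_N=O(\epsilon R)$. It follows that $\epsilon R^2=\gamma\ln R^2+E+o(1)$. This gives $\ln R^2=L+\ln4+o(1)$ and the law for $R$.

For the width we use discrete Pr\"ufer variables \cite{KLS}. Put $\epsilon=2-2\cos\theta$ and $r_n=\sqrt{e_n}/\sin\theta$, and define $\phi_n\in(0,\pi)$ by $u_n=r_n\sin\phi_n$ and $u_{n+1}=r_n\sin(\phi_n+\theta)$. The TE equation becomes
\begin{equation}
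\sin(\phi_{n-1}+\theta-\phi_n)=\frac{u_nf_n}{\sqrt{e_ne_{n-1}}}\,\sin\theta .
\label{phase}
\end{equation}
Moreover $\phi_0=O(\theta)$, $\phi_n<\pi/2$ for $n<N$, and $\phi_N=\pi/2+O(\theta)$. Since $u_n\ge\min(\kappa n/2,2\sqrt{\gamma/\epsilon})$, the fraction in (\ref{phase}) is below $1/2$ apart from a bounded number of sites. Hence $N\asymp1/\theta$ and $u_n\asymp(n+1)\sqrt{e_n}$. With (\ref{E}), this means
\begin{equation}
u_n\asymp(n+1)\sqrt{\ln(n+2)},\qquad0\le n\le N .
\label{grow}
\end{equation}
The fraction is then $O[1/\ln(n+2)]$, so $\phi_n=\theta n+O(1/L)$. Equation (\ref{E}) now gives $e_n/\gamma=L+O[1+\ln(N/n)]$ for $n\ge1$. When $n/N$ stays away from zero, it gives more precisely
\[
e_n/\gamma=L+E/\gamma+\ln(4\sin^2\theta n)+o(1).
\]
We sum (\ref{phase}) over $n$. The sites $n\le\sqrt N$ are negligible. At the others the fraction equals $\gamma/e_n+O(1/n)$, which we expand in $1/L$. Dominated convergence and $\int_0^{\pi/2}\ln(4\sin^2x)\,dx=0$ give
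\begin{equation}
\frac{\pi}{2c\sqrt\epsilon}=1-\frac1L+\frac{E/\gamma+o(1)}{L^2}.
\label{width}
\end{equation}
This implies the law for $D=2c+1$. Summing $r_n^2\sin^2\phi_n$ gives the law in (\ref{laws}) for the TE power $P_u=\sum u_n^2$.

The bound on $w$ in (I) follows from (\ref{wb}), (\ref{grow}) and the decay of the tails, and it gives $P=P_u+O(1)$. If $b>0$, then $h$ is bounded away from zero at some site within a bounded distance of the end of the core. By (\ref{st}), so is $|w|$ at that site or at a neighbor. Deep in the core, $u_nh_j\to\gamma b$ for each fixed $j-n$, while $|u_nh_j|\le C(1+|j-n|)^2$. The Neumann series then gives $u_nw_n\to\gamma b/(d+2\sigma)$. This proves (I).

Equation (\ref{width}) shows how many widths can occur at one $\epsilon$: the bounded number $E$ moves $c$ through a window of size $O(\epsilon^{-1/2}L^{-2})$. We must show that $E$ really varies. From now on we assume (\ref{H2}) and move the origin to a site of the left flank where $u_0$ is close to 2. This site is within a bounded distance of the core, so (\ref{width}) is unchanged. As $\epsilon\to0$, such DVS have pointwise convergent subsequences. We call the limits \emph{fronts}. A front solves (\ref{st}) with $\epsilon=0$, decays exponentially to the left, has $w\in\ell^2$, and obeys (\ref{E}) and (\ref{grow}) for large $n$. We claim that a front with $u_0=2$ satisfies
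\begin{align}
&\rho_n\le1/2\quad(n<0),\qquad u_0=2,\quad0\le w_0\le b,\nonumber\\
&u_n\ge\max(7.5,\,2.22\sqrt\gamma\,n),\quad|w_n|\le0.42\quad(n\ge1).
\label{box}
\end{align}

To see this, note that $w_*^2<1.14$ and sum (\ref{id}) over $n\le-1$. At the site $-1$ we find
\[
\alpha_1u^2+\alpha_2w^2\le2|u|+w_*|w|,
\]
with $\alpha_1=1+10g$ and $\alpha_2=6.5-4g$. By the Cauchy-Schwarz inequality, $\min(\alpha_1,\alpha_2)\rho^2\le4/\alpha_1+w_*^2/\alpha_2$. If $\rho^2\ge1/4$, then $\alpha_2\ge3.3$ and the right side is at most $0.702+0.356\rho^2$. This gives first $\rho^2<1.1$, hence $\alpha_1>3.3$, and then $\rho^2<0.24$, a contradiction. Thus $\rho_n\le\rho_{-1}<1/2$ for $n<0$.

Next, the TM equation implies
\begin{equation}
(0.75-0.4g_n)|w_n|\le b\,g_n|u_n|+0.1\,T|w|_n .
\label{tm}
\end{equation}
At a maximum of $|w|$ this gives $|w|\le b|u|/(0.15+0.55u^2)\le1.75b$. Consider $(d-\gamma ag_0)w_0=2\gamma bg_0-\sigma Tw_0$. If $w_0$ were negative, we would have $0.67|w_0|\le0.2w_*$. Then $g_0>0.19$ and the right side would be nonnegative. So $w_0\ge0$, whence $f_0>3.2$ and $u_1=4-u_{-1}+f_0>6.7$. As $f>0$ for $u>6.7$, the sequence $u$ is increasing and convex for $n\ge0$. With $\omega=\sup_{n\ge1}|w_n|$, inequality (\ref{tm}) yields
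\begin{align*}
0.67w_0&\le0.575b+0.1\omega,\\
0.64\omega&\le0.15b+0.1\max(\omega,w_0).
\end{align*}
Hence $w_0\le b$ and $\omega\le0.38b<0.42$.

It follows that $f_0\ge0.4\gamma$ and $p_0\ge1.5+0.4\gamma$. Thus $p_0^2\ge3\gamma$ and $u_1\ge\max(7.5,2.37\sqrt\gamma)$. For $n\ge1$ we now have $uf\ge0.9\gamma$, so $p_n^2\ge p_{n-1}^2+1.8\gamma p_{n-1}/u_n$ by (\ref{en}). Since $p_0/u_1\ge0.73$ and $p_1/u_2\ge0.42$, we obtain $p_1\ge2.07\sqrt\gamma$ and $p_2\ge2.24\sqrt\gamma$. This completes the proof of (\ref{box}).

We next linearize (\ref{st}), writing $z=(x,y)$ for the variation of $(u,w)$. The derivatives of the nonlinearity are
\begin{align*}
f_u&=\gamma g^2(1-u^2+w^2-2buw),\\
h_w&=\gamma g^2[a(1+u^2-w^2)-2buw],\\
f_w-h_u&=2\gamma g^2[b(u^2-w^2)-(1-a)uw],\\
f_w+h_u&=2\gamma g^2[b-(1+a)uw].
\end{align*}
With $\nabla x_n=x_{n+1}-x_n$, the linearized equations correspond to the nonsymmetric bilinear form
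\begin{multline*}
Q(z,z')=\sum_n\big\{\nabla x\,\nabla x'+[(f_u-\epsilon)x+f_wy]\,x'\\
+[(\sigma T+d+\epsilon-h_w)y-h_ux]\,y'\big\}.
\end{multline*}
It obeys $Q(z,z)\ge\sum_n[(\nabla x)^2-\epsilon x^2+q_n]$, where
\[
q_n=f_ux^2+(f_w-h_u)xy+(d-2-h_w)y^2 .
\]
For all $(u,w)$ we have $|f_w-h_u|\le2.42\gamma g^2\rho^2$, $f_u\ge\gamma g^2(1-1.49\rho^2)$ and $h_w\le\gamma g^2(0.4+1.18\rho^2)\le0.45\gamma$. In particular $d-2-h_w\ge0.1\gamma$.

We evaluate these quantities on the sets (\ref{box}). For $n<0$, $f_u\ge0.62\gamma g^2$ and $|f_w-h_u|\le0.484\gamma g$. Since $0.484^2<4\times0.62\times0.1$, the form $q_n$ is uniformly positive definite there. For $n=0$, $d-2-h_w\ge0.47\gamma$ and $|f_w|\le0.22\gamma$. For $n\ge1$, $d-2-h_w\ge0.52\gamma$, $|f_u|\le1.13\gamma/u^2$, and $|f_w|,|h_u|\le1.22\gamma/u^2\le1/4n^2$. Spending $0.4\gamma y^2$ on the mixed term, we get
\begin{equation}
q_n\ge0.12\gamma y^2-\frac{1.2\gamma}{u^2}x^2\ge0.12\gamma y^2-\frac{0.245}{n^2}x^2 .
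\label{q}
\end{equation}
We say that $z$ has finite energy if
\[
\|z\|^2\equiv\sum_n[(\nabla x_n)^2+y_n^2]+\sum_{n\le0}x_n^2<\infty .
\]
Finitely supported vectors are dense in this norm. Hardy's inequality states that $\sum_{n\ge1}x_n^2/4n^2\le\sum_{n\ge0}(\nabla x_n)^2$ when $x_0=0$. It shows that on a front $Q$ is bounded, and that it is coercive on the subspace $x_0=0$.

There is therefore a unique finite-energy $z$ with $x_0=1$ that solves all the linearized equations except the TE equation at $n=0$. The residual $S=(-\nabla^2x+f_ux+f_wy)_0$ of that equation is negative. To show this, let $\chi$ have first component $1$ for $n\ge0$ and $0$ for $n<0$, and second component zero. Put $\zeta=z-\chi$. Since $Q(z,\zeta)=0$,
\begin{align*}
S&=Q(\chi+\zeta,\chi-\zeta)\\
&=1+\sum_{n\ge0}[f_u+(f_w+h_u)y_n]-Q(\zeta,\zeta)\\
&\le1+\sum_{n\ge0}\Big[f_u+\frac{(f_w+h_u)^2}{4\mu_n}\Big],
\end{align*}
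where $\mu_0=0.47\gamma$ and $\mu_n=0.12\gamma$ for $n\ge1$. For $n\ge1$ the bracket is negative, because $f_u\le-0.85\gamma g^2u^2$ and the second term is at most $5\gamma g^4u^2$. At $n=0$, the inequality $0\le w\le b$ gives $f_u\le-3\gamma g^2(1+w^2)$ and $[b-2(1+a)w]^2\le1.21+2.24w^2$. There the bracket is at most
\[
-2.8\gamma\,\frac{1+w^2}{(5+w^2)^2}\le-\frac{2.8\gamma}{25}\le-1.12 .
\]
Hence $S\le-0.12$. This local test is in the spirit of Mather's criterion for the absence of invariant circles \cite{Mather}.

These conclusions are robust in two ways. First, the sets (\ref{box}) are convex, and the bounds on $q_n$ and on the bracket are convex conditions on the four derivatives. They thus hold for derivatives averaged along segments, which are the coefficients of the linear system obeyed by the difference of two fronts. Second, outside a fixed finite set of sites, (\ref{box}) holds automatically for $n\le c$ by the decay of the tails, (\ref{wb}) and (\ref{grow}). At the remaining sites it holds up to an arbitrarily small error when $u_0$ is near 2 and $\epsilon$ is small, since otherwise some limiting front would violate it. Such errors are small perturbations of $Q$. We fix $t_1<2<t_2$ so close to 2 that coercivity, the bound $S<-0.1$, and the strict inequalities used below persist for $u_0\in[t_1,t_2]$. In this range we have shown the following:

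$(*)$ \emph{The system linearized at a front, or averaged between two fronts, has no nonzero solution of finite energy.}

Two fronts in this range with the same $E$ coincide. Indeed, (\ref{E}) reads $p_n^2=2\gamma\ln u_n+E+O(1/n)$, so their difference satisfies $|\nabla x_n|\le C|x_n|/(n\ln n)+C/n$ for large $n$. Hence $x_n=O(n^{1/4})$ and $\nabla x_n=O(n^{-3/4})$, and $(*)$ applies.

Two fronts with the same $u_0$ also coincide. For their difference put $Y=\sup_{n\ge1}|x_n|/n^2$ and $Z=\sup_{n\ge1}|y_n|$. Testing the equations with the part of $z$ on $n\le0$ gives $x_{-1}^2+0.47\gamma y_0^2\le|y_0|Z$. Therefore $|y_0|\le0.22Z$ and $|x_1|=|f_wy_0-x_{-1}|\le0.71Z$. The TM equations for $n\ge1$ give $5.2Z\le Y/4$. The TE equations then give $|\nabla^2x_n|\le0.27Y$, and two summations yield $Y\le0.2Y$. Thus $Y=Z=0$, and the part on $n\le0$ vanishes by coercivity. Consequently a DVS with $u_0=t_i$ has $E=E(t_i)+o(1)$, where $E(t_1)\ne E(t_2)$.

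We can now count solitons. Fix a large integer or half-integer $c$, and place the origin at distance $c$ to the left of the center. On the connected set constructed above, $u_0<t_1$ at $\epsilon=\epsilon_0$, while $u_0\ge K$ at $\epsilon=\epsilon_1$ if $\epsilon_1\ll c^{-2}$. By Whyburn's separation lemma \cite{Why}, this set has a compact connected subset on which $u_0$ ranges over exactly $[t_1,t_2]$. On that subset $\epsilon\asymp c^{-2}$, and (\ref{width}) holds with $E(t_1)$ and $E(t_2)$ at its two ends.

Given a small $\epsilon$, take any $c$ for which
\[
\gamma L^2\Big[\frac{\pi}{2c\sqrt\epsilon}-1+\frac1L\Big]
\]
lies in the middle third of the interval between $E(t_1)$ and $E(t_2)$. The values of $L$ at the two ends of the subset differ from $L(\epsilon)$ by $o(1)$. By (\ref{width}), $\epsilon$ lies between the two end values, so the subset contains a DVS with this $\epsilon$. There are $\asymp\epsilon^{-1/2}L^{-2}$ such $c$ of each type. They give different DVS, because by (\ref{box}) only one site of each flank has $u$ near 2, and their widths are $2c+O(1)$. The matching upper bound on the number of widths is in (\ref{laws}). This proves (II).

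To prove (III) we show that it holds for every fundamental DVS with $u_0\in[t_1,t_2]$ and small $\epsilon$. We start with the slope. Let $(x,y,\dot\epsilon)$ be a nonzero symmetric $\ell^2$ solution of
\begin{align*}
\nabla^2x+\epsilon x-f_ux-f_wy&=-\dot\epsilon u,\\
(\sigma T+d+\epsilon-h_w)y-h_ux&=-\dot\epsilon w .
\end{align*}
For $0\le n\le N$ put $\psi_n=x_n/u_n$, and let $M=\max(n+1)^{3/4}|\psi_n|$. We test the equations with $y$ and with the part of $x$ outside $[0,2c]$. The form $Q$ is coercive on such vectors, and $h_ux$ has $\ell^2$ norm $O(M)$ on $[0,2c]$. Hence $y$ and this part of $x$ have $\ell^2$ norm $O(M+|\dot\epsilon|)$. The Wronskian $W_n=u_nx_{n+1}-u_{n+1}x_n$ satisfies
\[
W_n-W_{n-1}=-\dot\epsilon u_n^2-(f-uf_u)x_n+uf_wy_n .
\]
For $0\le n\le N$ the last two terms equal $-2\gamma\psi_n+O[(|\psi_n|+|y_n|)/(n+1)]$. Summing, we obtain
\begin{align}
W_n&=-\dot\epsilon\sum_{j\le n}u_j^2-2\gamma\sum_{j=0}^n\psi_j+O(M+|\dot\epsilon|),\nonumber\\
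\dot\epsilon P_u&=-4\gamma\sum_{j=0}^N\psi_j+O(M+|\dot\epsilon|).
\label{W}
\end{align}
Thus $|\dot\epsilon|P_u\le CMc^{1/4}$. In particular $M>0$, and we normalize $M=1$. Since $\sum_{j\le n}u_j^2\le CP_u(n+1)/c$, we have $|W_n|\le C(n+1)^{1/4}$. The relation $\nabla\psi_n=W_n/u_nu_{n+1}$ and (\ref{grow}) then give
\begin{equation}
|\psi_n-\psi_N|\le\frac{C}{(n+1)^{3/4}\ln(n+2)} .
\label{psi}
\end{equation}

Suppose that $c^{3/4}\psi_N\to0$ along some sequence. By (\ref{psi}), the maximum $M$ is then attained at bounded $n$. A pointwise limit is a nonzero solution linearized at a front, with $\nabla x_n=O(n^{-3/4}\sqrt{\ln n})$. It has finite energy, contrary to $(*)$. So $c^{3/4}|\psi_N|$ is bounded below, and (\ref{W}) and (\ref{psi}) give
\begin{align*}
\dot\epsilon P&=-4\gamma c\,\psi_N[1+o(1)],\\
\dot P&=2\sum_n(ux+wy)=2P\psi_N[1+o(1)].
\end{align*}
In particular $\dot\epsilon\ne0$, so the Jacobian of (\ref{st}) is injective on symmetric sequences. It is a compact perturbation of an invertible operator, and hence invertible. The implicit function theorem provides a smooth branch, and the ratio $\dot P/\dot\epsilon$ gives (\ref{slope}).

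It remains to find the instability. A perturbation $(z+i\tilde z)e^{\nu V_0\xi}$ of the profile, with real $z$, $\tilde z$ and $\nu$, solves the linearization of (\ref{model}) if
\begin{equation}
H_-\tilde z=\nu z,\qquad H_+z=-\nu\tilde z .
\label{ev}
\end{equation}
With $\Sigma=\mathrm{diag}(1,-1)$, the operator $H_+$ is defined by $\langle\Sigma H_+z,z'\rangle=Q(z,z')$. The operator $H_-$ is obtained from it by replacing $f_u,f_w,h_u,h_w$ with $\gamma g,\gamma bg,\gamma bg,\gamma ag$. In the corresponding form the mixed terms cancel:
\[
\langle\Sigma H_-z,z\rangle\ge\sum_n[(\nabla x)^2+(\gamma g-\epsilon)x^2+my^2].
\]
The counting theorems for Hamiltonian systems \cite{Gri} are not available, and we use this positivity in their place.

We restrict all operators to antisymmetric vectors. We measure these by the energy norm of their left half, continued by zero beyond $N$, which does not increase the gradient term. Split $\sum_{n\ge0}(\nabla x_n)^2=G_1+G_2$ at a large fixed site $n_1$. On $[n_1,N+1]$ write $x$ as a linear function plus a function that vanishes at both ends. The Dirichlet-Poincar\'e inequality and $\epsilon c^2\to\pi^2/4$ give
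\[
\epsilon\sum_{n\ge0}x_n^2\le0.6\,G_2+o(1)(G_1+x_0^2).
\]
Hence $\Sigma H_-$ is uniformly coercive. If $x_0=0$, Hardy's inequality and (\ref{grow}) bound the negative terms in (\ref{q}) by $0.98G_1$ on $n\le n_1$, and by $C(G_1+G_2)/\ln n_1$ beyond $n_1$. So $Q$ is uniformly coercive on $x_0=0$, and in general $Q(z,z)\ge\kappa'\|z\|^2-Cx_0^2$ with $\kappa'>0$.

At fixed $\epsilon$ the energy norm is equivalent to the $\ell^2$ norm. Thus $H_-$ is invertible, and $\Sigma H_-^{-1}$ is also coercive, because $\langle\Sigma H_-^{-1}z,z\rangle=\langle\Sigma H_-z',z'\rangle$ for $z=H_-z'$. For $\nu\ge0$ put
\[
Q_\nu(z,z')=Q(z,z')+\nu^2\langle\Sigma H_-^{-1}z,z'\rangle .
\]
By the Lax-Milgram lemma, there is a unique $z_\nu$ with $x_0=1$ such that $Q_\nu(z_\nu,z')=0$ whenever $x'_0=0$. The function $s(\nu)=Q_\nu(z_\nu,z_\nu)$ is continuous, and it is positive for large $\nu$. At $\nu=0$ it equals twice the residual at $n=0$. As $\epsilon\to0$, the vectors $z_{\nu=0}$ have bounded energy, so their pointwise limits are the solutions that define $S$ on a front. Therefore $s(0)<0$ for small $\epsilon$, and $s$ vanishes at some $\nu>0$. There $(H_++\nu^2H_-^{-1})z_\nu=0$, which is (\ref{ev}) with $\tilde z=\nu H_-^{-1}z_\nu$.

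Finally, (\ref{ev}) implies $Q(z,z)+\langle\Sigma H_-\tilde z,\tilde z\rangle=0$. With $x_0=1$, both $z$ and $\tilde z$ therefore have bounded energy. If $\nu$ tended to zero with $\epsilon$, a pointwise limit of $z$ would contradict $(*)$. This completes the proof of (III).

In conclusion, we proved that the cascade found numerically in Ref.~\cite{src} continues all the way to the saturated band edge, and we determined its width, amplitude and power. The TM field keeps a bounded power and gathers at the two ends of the TE core, while inside the core it is inversely proportional to the TE field. For the lithium niobate parameters, the high-power solitons do not form a single-valued curve $P(\lambda)$: each propagation constant near the edge carries $\asymp\epsilon^{-1/2}L^{-2}$ different widths. The agreement with the VK criterion reported in Ref.~\cite{src} does not extend to this regime. Our results are asymptotic, and we have not estimated how small $\epsilon$ must be. They do not cover the low-power part of the existence interval, and they leave open the stability of the remaining fundamental DVS and the multiplicity outside the range (\ref{H2}).

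\begin{thebibliography}{99}

\bibitem{rev} F. Lederer \emph{et al.}, Phys. Rep. \textbf{463}, 1 (2008).

\bibitem{cascade} M. Stepi\'c, D. Kip, Lj. Had\v zievski, and A. Maluckov, Phys. Rev. E \textbf{69}, 066618 (2004).

\bibitem{exchange} Lj. Had\v zievski, A. Maluckov, M. Stepi\'c, and D. Kip, Phys. Rev. Lett. \textbf{93}, 033901 (2004); T. R. O. Melvin, A. R. Champneys, P. G. Kevrekidis, and J. Cuevas, Phys. Rev. Lett. \textbf{97}, 124101 (2006); U. Naether, R. A. Vicencio, and M. Stepi\'c, arXiv:1101.5354.

\bibitem{PR} A. Pankov and V. Rothos, Proc. R. Soc. A \textbf{464}, 3219 (2008).

\bibitem{exact} A. Khare, K. \O. Rasmussen, M. R. Samuelsen, and A. Saxena, J. Phys. A \textbf{38}, 807 (2005).

\bibitem{cone} V. M. Rothos, arXiv:2610.22166.

\bibitem{Alf} G. L. Alfimov, A. S. Korobeinikov, C. J. Lustri, and D. E. Pelinovsky, Nonlinearity \textbf{32}, 3445 (2019).

\bibitem{Fit} E. P. Fitrakis, P. G. Kevrekidis, B. A. Malomed, and D. J. Frantzeskakis, Phys. Rev. E \textbf{74}, 026605 (2006).

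\bibitem{src} R. A. Vicencio, E. Smirnov, C. E. R\"uter, D. Kip, and M. Stepi\'c, Phys. Rev. A \textbf{76}, 033816 (2007); arXiv:nlin/0701060.

\bibitem{CQ} R. Carretero-Gonz\'alez, J. D. Talley, C. Chong, and B. A. Malomed, Physica D \textbf{216}, 77 (2006).

\bibitem{snake} C. Taylor and J. H. P. Dawes, Phys. Lett. A \textbf{375}, 14 (2010); J. J. Bramburger and B. Sandstede, J. Nonlinear Sci. \textbf{30}, 603 (2020).

\bibitem{Sivan} Y. Sivan, G. Fibich, B. Ilan, and M. I. Weinstein, Phys. Rev. E \textbf{78}, 046602 (2008).

\bibitem{LS} J. Leray and J. Schauder, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51}, 45 (1934).

\bibitem{KLS} A. Kiselev, Y. Last, and B. Simon, Commun. Math. Phys. \textbf{194}, 1 (1998).

\bibitem{Mather} J. N. Mather, Ergodic Theory Dynam. Systems \textbf{4}, 301 (1984).

\bibitem{Why} G. T. Whyburn, \emph{Topological Analysis} (Princeton University Press, Princeton, 1958). Two disjoint closed subsets of a compact metric space are either joined by a connected subset, or separated by a partition of the space into two compact sets.

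\bibitem{Gri} M. Grillakis, Commun. Pure Appl. Math. \textbf{41}, 747 (1988).

\end{thebibliography}

\end{document}
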